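\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\FM{\operatorname{FM}}
\newcommand\ot{\otimes}
\newcommand\OO{\mathcal{O}}
\newcommand\EE{\mathcal{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathcal{L}}
\newcommand\NN{\mathcal{N}}
\newcommand\PP{\mathcal{P}}
\newcommand\WW{\mathcal{W}}
\newcommand\CC{\mathbb{C}}
\newcommand\s{\mathcal{S}}
\newcommand\sh{\hat{\mathcal{S}}}

\title{An optimal criterion for generic vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

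\begin{document}
\begin{abstract}
We determine how ample a line bundle has to be in Hacon's generic vanishing criterion for coherent sheaves on an abelian variety over an algebraically closed field. The bounds are linear and best possible. We also extend the criterion to all compact complex tori.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 1$ over an algebraically closed field $k$. A coherent sheaf $\FF$ on $A$ is a \emph{GV-sheaf} if, for every $i$, the locus
$$V^i(\FF)=\{P\in \hat A\ |\ H^i(A,\FF\ot P)\neq 0\}$$
has codimension at least $i$ in $\hat A=\Pic^0(A)$. This condition originates in the work of Green and Lazarsfeld \cite{GL}. It is usually verified through the following criterion, in which $\hat L$ is the Fourier--Mukai transform of $L$ and $\FM(\FF)=R\sh(D_A\FF)$ is the transform of the Grothendieck dual of $\FF$.

\begin{thm}[Hacon {\cite[Theorem 1.2]{Ha}}]\label{hacon}
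The complex $\FM(\FF)$ is concentrated in degree $0$ if and only if $H^i(A,\FF\ot\hat L^\vee)=0$ for all $i>0$ and all sufficiently ample line bundles $L$ on $\hat A$.
\end{thm}

Pareschi and Popa \cite{PP} proved that these conditions characterize GV-sheaves, and they extended the criterion to other integral transforms between projective varieties. For $\FF\neq 0$, call
$$e(\FF)=\max\{i\ |\ \HH^{-i}\FM(\FF)\neq 0\}\in\{0,\dots,g\}$$
the \emph{defect} of $\FF$. By \cite{PP}, it is the least $e\geq 0$ such that $\operatorname{codim}V^i(\FF)\geq i-e$ for all $i$. Jiang and Pareschi \cite{JP} later restated the criterion in terms of $\mathbb Q$-twists.

In all of these results, ``sufficiently ample'' means that Serre's theorems apply to the cohomology sheaves of $\FM(\FF)$ (cf. \cite[Remark 2.4]{PP}). These are the very sheaves that one is trying to control, so in practice infinitely many $L$ must be tested. To our knowledge no bound for $L$ was known. We give the optimal one.

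Fix an ample line bundle $M$ on $\hat A$. For $n\geq 1$ let $E_n=(\widehat{M^n})^\vee$, and put
$$\chi=\chi(A,\FF\ot E_1),\qquad b=\sum_{j=0}^{g-1}h^j(A,\FF\ot E_{j+1}).$$

\begin{thm}\label{main}
Let $\FF$ be a coherent sheaf on $A$. Let $L$ be any line bundle on $\hat A$ such that $L\ot M^{-m}$ is nef, where
$$m=\max\{b+3,\ g+1\}.$$
Let $2\leq n_1<\dots<n_g$ be any integers with $n_g\geq\chi+2$. The following are equivalent:
\begin{enumerate}
\item $\FM(\FF)$ is concentrated in degree $0$, that is, $\FF$ is a GV-sheaf;
\item $H^i(A,\FF\ot\hat L^\vee)=0$ for all $i>0$;
\item $H^i(A,\FF\ot E_{n_j})=0$ for all $i>0$ and $j=1,\dots,g$.
\end{enumerate}
Moreover, if $\FF\neq 0$, then $e(\FF)$ is the largest $i$ with $H^i(A,\FF\ot\hat L^\vee)\neq 0$.
\end{thm}

Thus one explicit line bundle suffices. If $g$ line bundles are allowed, the bound depends only on one Euler characteristic. Both statements rest on the following inequality.

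\begin{thm}\label{ineq}
Let $\FF\neq 0$ have defect $e$. For all integers $1\leq n_0<\dots<n_e$,
$$\sum_{j=0}^{e}\frac{h^j(A,\FF\ot E_{n_j})}{\prod_{l\neq j}|n_l-n_j|}\ \geq\ 1.$$
\end{thm}

The next example shows that these theorems are sharp over every $k$. Note that if $\FF=R\s(\NN)$ is the transform of a sheaf $\NN$ on $\hat A$, then Mukai's equivalence gives $H^j(A,\FF\ot E_n)\cong H^j(\hat A,\NN\ot M^{-n})$.

\begin{ex}\label{sharp}
Let $(C,o)$ be an elliptic curve, $\hat A=C^g$ and $M=\OO_C(o)^{\boxtimes g}$. Given $1\leq e\leq g$ and positive integers $a_1,\dots,a_e$, choose line bundles $\NN_l\not\cong\OO_C(a_lo)$ of degree $a_l$ on $C$. Let $\FF(a_1,\dots,a_e)$ be the transform of $\NN_1\boxtimes\dots\boxtimes\NN_e\boxtimes k(o)^{\boxtimes(g-e)}$. It is a vector bundle, and the K\"unneth formula gives
$$h^j(\FF(a_1,\dots,a_e)\ot E_n)=\begin{cases}\prod_l|n-a_l|&\text{if } j=\#\{l\ |\ a_l<n\},\\ 0&\text{otherwise.}\end{cases}$$
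In particular its defect is $e$, so it is not GV. Adding a summand $\OO_A$ increases $h^0$ by one and does not change the higher cohomology. We deduce the following.

(a) \emph{For all $g\geq 2$ and $b\geq 0$, one cannot replace $m$ by $m-1$.} If $b+2\leq g$, take $\FF(1,2,\dots,g)\oplus\OO_A^{\oplus b}$. If $b+2>g$, take $\FF(1,b+2)$. The sheaf has the prescribed value of $b$ and satisfies (2) for $L=M^{m-1}$. (For $g=1$, the optimal single test is (3).)

(b) \emph{For all $g\geq 1$ and $\chi\geq 0$, the tests with $n\leq\chi+1$ do not suffice}, since $\FF(\chi+1)$ passes all of them.

(c) \emph{No $g-1$ values of $n$ suffice in \textup{(3)}, however large they are.} This is shown by $\FF(1,n_1,\dots,n_{g-1})\oplus\OO_A^{\oplus\chi}$.

(d) \emph{Theorem \ref{ineq} is sharp for every choice of $n_0,\dots,n_e$.} If $n_{l-1}\leq a_l\leq n_l$ for all $l$, then equality holds, by Lagrange interpolation applied to $\prod_l(x-a_l)$.
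\end{ex}

The need for a linear bound is not special to products of elliptic curves.

\begin{ex}
Let $A$ and $M$ be arbitrary. Let $\nu:C\to\hat A$ be a finite morphism from a smooth curve of genus $\gamma$, and put $\delta=\deg\nu^*M$. Let $\FF$ be the transform of the direct image of a line bundle of degree $a\gg 0$ on $C$. Then $e(\FF)=1$ and $b=\chi=a-\delta+1-\gamma$. Yet $\FF\ot E_n$ has no higher cohomology as long as $n\delta<a-2\gamma+2$.
\end{ex}

In Section \ref{secgap} we apply the inequality to the IT(0) threshold $\beta_H(\FF)$ with respect to an ample line bundle $H$ on $A$. In this language Theorem \ref{hacon} says that $\FF$ is GV if and only if $\beta_H(\FF)\leq 0$. We show that there is a gap above $0$.

\begin{thm}\label{gap}
If $\FF$ has defect $e\geq 1$ and $\beta_H(\FF)<1$, then
$$\beta_H(\FF)\geq\frac{1}{1+\chi(A,\FF\ot H)^{1/e}}.$$
Equality occurs for all $1\leq e\leq g$.
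\end{thm}

A second restriction in \cite{Ha} is projectivity. Much of generic vanishing theory is now available on compact complex tori (see \cite[\S 13]{PPS}), but Theorem \ref{hacon} cannot be stated there, for lack of ample line bundles. In Section \ref{sectori} we replace $\hat L^\vee$ by a projectively flat bundle of Hilbert spaces with small positive curvature. Such bundles exist on every torus; their \emph{slope} is defined in that section.

\begin{thm}\label{tori}
Let $\FF$ be a coherent analytic sheaf on a compact complex torus $A$. There is an $\epsilon>0$ such that, for every nonzero Hilbert bundle $\EE$ of slope $t\in(0,\epsilon)$ and every $i$,
$$H^i(A,\FF\ot\EE)=0\quad\Longleftrightarrow\quad\HH^{-i}\FM(\FF)=0.$$
\end{thm}

Unlike Theorem \ref{main}, this result is not effective: we have no bound for $\epsilon$.

The main tool in the algebraic part is the existence of pure resolutions, due to Eisenbud and Schreyer \cite{ES}. The idea of tensoring with free resolutions to constrain cohomology tables is theirs, and it was developed for complexes by Eisenbud and Erman \cite{EE}. Proposition \ref{proj} is an inequality of that kind. To obtain the sharp constants, we let part of the degree sequence tend to zero. For this we use the cohomological rank functions of \cite{JP}, which go back to Pardini's covering trick \cite{Pa}.

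\subsection{Notation and conventions}
We write $D^b_c(Y)$ for the bounded derived category of complexes with coherent cohomology. For a complex $K$, the cohomology sheaves are $\HH^q(K)$ and the hypercohomology groups are $H^q(K)$. The normalized Poincar\'e bundle $\LL$ on $A\times\hat A$ defines Mukai's functors
$$R\sh=Rp_{\hat A,*}(\LL\ot p_A^*(\cdot)),\qquad R\s=Rp_{A,*}(\LL\ot p_{\hat A}^*(\cdot)).$$
We put $\hat L=R\s(L)$ and $D_A=R\mathcal Hom(\cdot,\OO_A[g])$. Multiplication by $N$ is denoted by $[N]$. A rational number is \emph{admissible} if its denominator is invertible in $k$.

\section{Preliminaries}

\subsection{The Fourier--Mukai transform}
The functor $\FM$ is an anti-equivalence with inverse $R\s\circ D_{\hat A}$. For an isogeny $f$ one has $\FM(f_*\FF)\cong\hat f^*\FM(\FF)$, and the transform of $[N]^*L$ is $[N]_*\hat L$ (see \cite{Mu}, \cite{Sc}). By \cite[\S 3]{Ha}, for every ample $L$ on $\hat A$ and every $j$,
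\begin{equation}\label{dual}
H^j(A,\FF\ot\hat L^\vee)^\vee\cong H^{-j}(\hat A,\FM(\FF)\ot L).
\end{equation}

\begin{lem}\label{support}
If $\FF\neq 0$ has defect $e$, then the support of $\HH^{-e}\FM(\FF)$ has dimension $d\geq e$.
\end{lem}

\begin{proof}
Let $G=\FM(\FF)$. The derived fibre of $G$ at a closed point $P$ is dual to $R\Gamma(A,\FF\ot P^\vee)$. Hence $G$ is locally represented by a complex of free modules in degrees $[-g,0]$.

Let $\eta$ be the generic point of a $d$-dimensional component of the support of $\HH^{-e}(G)$. The local ring $R$ at $\eta$ is regular of dimension $g-d$; let $\kappa$ be its residue field. Then
$$H^{-e-(g-d)}(\kappa\ot^L_RG_\eta)\cong\Ext_R^{-e}(\kappa,G_\eta)=\Hom_R(\kappa,\HH^{-e}(G)_\eta)\neq 0.$$
Therefore $e+g-d\leq g$.
\end{proof}

\subsection{Cohomological rank functions}
Let $K\in D^b_c(\hat A)$ and let $t$ be admissible. Choose $N>0$ invertible in $k$ with $N^2t\in\mathbb Z$. Following \cite{JP}, put
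$$h^q_K(t)=N^{-2g}\,h^q(\hat A,[N]^*K\ot M^{N^2t}\ot P),\qquad P\in\Pic^0(\hat A)\ \text{general}.$$
This does not depend on $N$, because $[N]^*M$ is algebraically equivalent to $M^{N^2}$ and $[N]_*\OO$ is a sum of $N^{2g}$ elements of $\Pic^0(\hat A)$. By semicontinuity, a general $P$ gives the minimum over all $P$.

The next lemma is a form of the Clifford--Severi inequality (cf. \cite{Ba}). We include a proof that works in any characteristic.

\begin{lem}\label{volume}
Every $d$-dimensional subvariety $Z\subset\hat A$ satisfies $M^d\cdot Z\geq d!$.
\end{lem}

\begin{proof}
If $Z'$ is a reduced subscheme of projective space of pure dimension $d$ and degree $\delta$, then $h^0(\OO_{Z'}(t))\leq\delta\binom{t+d}{d}$ for $t\geq 0$. This follows by induction on $d$, since a general hyperplane section is reduced and $h^0(\OO_{Z'}(-1))=0$ when $d\geq 1$.

Let $N\geq 3$ be invertible in $k$, and embed $Z'=[N]^{-1}(Z)$ by $M^N$. Then $\delta=N^{2g-d}(M^d\cdot Z)$. The direct image of $\OO_{Z'}(N)$ on $Z$ is a sum of $N^{2g}$ restrictions of translates of $M$. Each of these has a nonzero section: this is clear for a general translate, and follows for all by semicontinuity. So
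$$N^{2g}\leq N^{2g-d}(M^d\cdot Z)\binom{N+d}{d}.$$
Now let $N\to\infty$.
\end{proof}

\subsection{Pure resolutions}
\begin{thm}[{\cite[Theorem 5.1]{ES}}]\label{pure}
Let $k$ be any field, $S=k[x_1,\dots,x_d]$, and let $t_0>\dots>t_d$ be integers. There is a graded $S$-module $Q$ of finite length $\lambda>0$ with a free resolution
$$0\to S(t_d)^{\oplus c_d}\to\dots\to S(t_1)^{\oplus c_1}\to S(t_0)^{\oplus c_0}\to Q\to 0.$$
\end{thm}

The ranks are given by the Herzog--K\"uhl formula
\begin{equation}\label{hk}
c_j=\frac{\lambda\, d!}{\prod_{l\neq j}|t_l-t_j|}.
\end{equation}
Indeed, $\sum(-1)^jc_ju^{-t_j}$ is $(1-u)^d$ times the Hilbert series of $Q$. Differentiating at $u=1$ gives $\sum(-1)^jc_jf(t_j)=\lambda\,d!$ for every monic polynomial $f$ of degree $d$. Take $f=\prod_{l\neq j}(x-t_l)$.

\section{Main result}

We first work on an arbitrary projective variety.

\begin{prop}\label{proj}
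Let $Y$ be a projective variety of dimension $r$, let $H$ be ample and globally generated, and let $0\neq K\in D^b_c(Y)$. Write $h^q(t)=h^q(Y,K\ot H^t)$.
\begin{enumerate}
\item Let $\HH=\HH^s(K)$ be the lowest nonzero cohomology sheaf, and let $vt^d$ be the leading term of $\chi(\HH\ot H^t)$. For all integers $t_0>\dots>t_d$,
$$\sum_{j=0}^d\frac{h^{s+j}(t_j)}{\prod_{l\neq j}|t_l-t_j|}\geq v.$$
\item If $t<t_0<\dots<t_r$ are integers and $h^{q-j}(t_j)=0$ for $0\leq j\leq r$, then $h^q(t)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The case $d=0$ is clear. For $d>0$, choose general sections $x_1,\dots,x_d$ of $H$. Then each $x_i$ is a nonzerodivisor on $\HH^q(K)/(x_1,\dots,x_{i-1})$, for all $q$. Substitute $H^a$ for $S(a)$, and these sections for the variables, in Theorem \ref{pure}. We obtain a complex $\PP$ of vector bundles on $Y$, with $(H^{t_j})^{\oplus c_j}$ in degree $-j$.

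The substitution respects homotopies and cones, and $Q$ has a graded composition series of length $\lambda$. Hence $\PP$ is, in the derived category, an iterated extension of $\lambda$ twists of the Koszul complex of $x_1,\dots,x_d$. It follows that each $\HH^q(K)\ot\PP$ has cohomology only in degree $0$. Moreover, $\HH/(x_1,\dots,x_d)$ has finite length $d!\,v$, so $\HH^0(\HH\ot\PP)$ has length $\lambda\,d!\,v$. This sheaf is the lowest cohomology sheaf of $K\ot\PP$, and it sits in degree $s$. Therefore
$$\lambda\,d!\,v=h^s(Y,K\ot\PP)\leq\sum_{j=0}^dc_j\,h^{s+j}(t_j),$$
where the inequality comes from filtering $\PP$ by its terms. Now use \eqref{hk}.

(2) Make the same construction with $r+1$ sections of $H$ that have no common zero. The Koszul complex is then exact. We get an exact sequence
$$0\to(H^t)^{\oplus c}\to(H^{t_0})^{\oplus c'_0}\to\dots\to(H^{t_r})^{\oplus c'_r}\to 0$$
with $c>0$. Tensor it with $K$ and take cohomology.
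\end{proof}

\begin{prop}\label{ab}
For $Y=\hat A$, both parts of Proposition \ref{proj} hold for the functions $h^q_K$ and all admissible rational arguments, with $v$ computed with respect to $M$. Moreover $v\geq 1$.
\end{prop}

\begin{proof}
Choose $N\geq 3$, invertible in $k$, that clears all denominators. Apply Proposition \ref{proj} to $H=M^N$ and $K'=[N]^*K\ot P$, with $P$ general and all arguments multiplied by $N$. We have $h^q(K'\ot H^{Nt})=N^{2g}h^q_K(t)$, which gives (2).

In (1), the denominators are multiplied by $N^d$. Since
$$\chi([N]^*\HH\ot P\ot H^{Nt})=N^{2g}\chi(\HH\ot M^t),$$
the right hand side is $N^{2g-d}v$. The powers of $N$ cancel.

Finally, $d!\,v$ is a sum, with positive multiplicities, of the degrees $M^d\cdot Z$ of the $d$-dimensional components of the support of $\HH$. So $v\geq 1$ by Lemma \ref{volume}.
\end{proof}

For the next two proofs, let $\FF\neq 0$, $G=\FM(\FF)$, $e=e(\FF)$ and $\HH=\HH^{-e}(G)$. By \eqref{dual} and semicontinuity,
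\begin{equation}\label{semi}
h^{-j}_G(n)\leq h^j(A,\FF\ot E_n)\qquad\text{for all $j$ and all integers }n\geq 1.
\end{equation}
We can also apply \eqref{dual} to the sheaf $[N]_*\FF$, for which $\FM([N]_*\FF)=[N]^*G$. This gives
\begin{equation}\label{pos}
h^q_G(t)=0\qquad\text{for all $q>0$ and all admissible }t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ineq}]
By \eqref{semi}, it suffices to prove that
\begin{equation}\label{master}
\sum_{j=0}^{e}\frac{h^{-j}_G(u_j)}{\prod_{l\neq j}|u_l-u_j|}\geq 1
\end{equation}
for all admissible $1\leq u_0<\dots<u_e$. Let $d$ be the dimension of the support of $\HH$, so that $d\geq e$ by Lemma \ref{support}. Apply Proposition \ref{ab} to $G$, with $s=-e$ and the sequence
$$u_e>\dots>u_0>\epsilon_1>\dots>\epsilon_{d-e},$$
where the $\epsilon_i$ are positive and admissible. The term belonging to $\epsilon_i$ has numerator $h^i_G(\epsilon_i)$, which vanishes by \eqref{pos}. Letting all $\epsilon_i$ tend to $0$, we obtain
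$$\sum_{j=0}^{e}\frac{h^{-j}_G(u_j)}{u_j^{\,d-e}\prod_{l\neq j}|u_l-u_j|}\geq v\geq 1.$$
Since $u_j\geq 1$, this implies \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\FF\neq 0$. By \eqref{dual}, for every ample $L'$ we have $H^i(\FF\ot\hat L'^\vee)=0$ for $i>e$, while $H^e(\FF\ot\hat L'^\vee)$ is dual to $H^0(\HH\ot L')$. In particular (1) implies (2) and (3).

We next show that $H^0(\HH\ot L)\neq 0$. This proves the last assertion, and hence that (2) implies (1).

Suppose that $h^{-e}_G(m)=0$. As $m>g\geq e$, we may apply \eqref{master} to the sequence $1,2,\dots,e,m$. For $0\leq j<e$, the $j$-th denominator is
$$j!\,(e-1-j)!\,(m-j-1)\geq m-2.$$
This is clear for $j=0$. For $j\geq 1$ it follows from $xy\geq x+y-1$, with $x=j$ and $y=m-j-1\geq 1$. Together with \eqref{semi} we get $1\leq b/(m-2)$, which contradicts $m\geq b+3$. Thus $h^{-e}_G(m)>0$. In other words,
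$$H^0(\HH\ot M^m\ot P)\neq 0\qquad\text{for every }P\in\Pic^0(\hat A).$$

Up to an element of $\Pic^0$, a nef line bundle on an abelian variety is the pull-back of an ample line bundle from a quotient. So $L\cong M^m\ot P\ot\OO(D)$ for some $P$ and some effective, possibly zero, divisor $D$. After translating $D$ and changing $P$, we may assume that $D$ contains no associated point of $\HH$. Then $\HH\ot M^m\ot P$ injects into $\HH\ot L$, and so $H^0(\HH\ot L)\neq 0$.

Finally, assume (3). By \eqref{semi}, we have $h^q_G(n_j)=0$ for all $q<0$, and $h^q_G(n_g+1)=0$ for all $q<-g$. Apply the second part of Proposition \ref{ab} to
$$1<n_1<\dots<n_g<n_g+1.$$
It gives $h^q_G(1)=0$ for all $q<0$. By \eqref{pos} and \eqref{dual} it follows that $h^0_G(1)=\chi(G\ot M)=\chi$. If $e\geq 1$, apply \eqref{master} to $1,n_{g-e+1},\dots,n_g$. Only the first term survives, so
$$\chi\geq\prod_{j=g-e+1}^g(n_j-1)\geq n_g-1\geq\chi+1.$$
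This is absurd. Hence $e=0$, and (1) holds.
\end{proof}

One can also test just $g$ cohomology groups, as in Castelnuovo--Mumford regularity.

\begin{cor}
Fix an integer $n>h^0(A,\FF\ot E_1)$. Then $\FF$ is a GV-sheaf if and only if $H^i(A,\FF\ot E_{n+i})=0$ for $i=1,\dots,g$.
\end{cor}

\begin{proof}
Necessity follows from \eqref{dual}. If these groups vanish and $e\geq 1$, then Theorem \ref{ineq} for $1,n+1,\dots,n+e$ gives $h^0(A,\FF\ot E_1)\geq n$, a contradiction.
\end{proof}

The sheaf $\FF(n+1)$ of Example \ref{sharp} shows that the bound on $n$ is sharp.

\begin{cor}
Let $Y$, $H$, $K$ and $r$ be as in Proposition \ref{proj}, and let
$$n>\sum_q\sum_{j=1}^rj\binom rj h^q(Y,K\ot H^{1-j}).$$
Then the lowest nonzero cohomology group of $K\ot H^n$ and the lowest nonzero cohomology sheaf of $K$ lie in the same degree.
\end{cor}

\begin{proof}
Suppose that $h^s(n)=0$. Apply Proposition \ref{proj}(1) to $n,0,-1,\dots,1-d$. Since $v\geq 1/d!$, we get $n\leq\sum_{j=1}^dj\binom dj h^{s+j}(1-j)$, a contradiction.
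\end{proof}

Taking for $K$ the transform of the dual of a sheaf, this makes the criterion of \cite[Theorem A]{PP} effective for arbitrary integral transforms. We do not claim that the constants are optimal in that generality.

\section{A gap for vanishing thresholds}\label{secgap}

Let $H$ be ample on $A$ and let $x\in\mathbb Q$. One says that $\FF\langle xH\rangle$ is IT(0) if $[a]^*\FF\ot H^{a^2x}\ot P$ has no higher cohomology for any $P\in\Pic^0(A)$, where $a$ is a positive integer with $a^2x\in\mathbb Z$. The condition does not depend on $a$, and it persists when $x$ increases (see \cite[\S 5]{JP}, and \cite[\S 3]{Ca} for arbitrary characteristic). The threshold $\beta_H(\FF)$ is the infimum of all such $x$.

\begin{proof}[Proof of Theorem \ref{gap}]
By \cite[\S 23]{Mum} there are an isogeny $f:A\to B$ and a principal polarization $\Theta$ on $B$ with $H=f^*\Theta$. Write $\Theta=\hat M^\vee$, with $M$ a principal polarization on $\hat B$. Let $G=\FM(f_*\FF)=\hat f^*\FM(\FF)$. Since $\hat f$ is faithfully flat, $f_*\FF$ has defect $e$.

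Let $a$ and $N$ be coprime positive integers, both invertible in $k$ and prime to $\deg f$. Then $[a]^*$ commutes with $([N]\circ f)_*$. By \eqref{dual} and the projection formula,
$$H^{-j}([N]^*G\ot[a]^*M)^\vee\cong H^j([N]_*f_*\FF\ot[a]_*\Theta)\cong H^j([a]^*\FF\ot[N]^*H).$$

Fix a real number $y$ with $\max\{\beta_H(\FF),0\}<y<1$. The last group vanishes if $j>0$ and $N^2/a^2>y$. So $h^{-j}_G(u)=0$ for all $j>0$ and for a dense set of admissible numbers $u=a^2/N^2$ in $(1,1/y)$. Apply \eqref{master} with $u_0=1$, and let $u_1,\dots,u_e$ tend to $1/y$ within this set. We get
$$(1/y-1)^e\leq h^0_G(1)\leq h^0(\FF\ot H)=\chi(\FF\ot H).$$
As $y$ was arbitrary, the inequality follows.

For equality, take $\FF(a,\dots,a)$ in Example \ref{sharp}, with $a\geq 2$ and $H=\hat M^\vee$. It is an exterior product of $e$ stable bundles of slope $-1/a$ and $g-e$ trivial line bundles. So its threshold is $1/a$, while $\chi(\FF\ot H)=(a-1)^e$.
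\end{proof}

\begin{rem}
The threshold $\beta=\beta_H(\FF)$ can be irrational (see for instance \cite[Theorem 1.5]{HJLY}). When it is finite, Theorem \ref{gap} gives a one-sided Liouville inequality: there is a $c>0$ such that $\beta-u/q\geq c\,q^{-g}$ for every fraction $u/q<\beta$ with $q>0$.

Indeed, after twisting $\FF$ by a power of $H$ we may assume that $0<\beta-1<u/q$. Write $H^u=f^*\hat M^\vee$ as above. The bundle $E=f^*E_q$ is semihomogeneous of rank $q^g$ and slope $uH/q$. Hence $\FF\ot E$ has threshold $\beta-u/q\in(0,1)$, and $\chi(\FF\ot E\ot H)=O(q^g)$.
\end{rem}

\section{Compact complex tori}\label{sectori}

Now let $A=V/\Lambda$ be any compact complex torus of dimension $g$. Mukai's equivalence remains valid by \cite[Theorem 2.1]{BBP}, so $\FF\cong R\s(D_{\hat A}\FM(\FF))$. Fix a Hermitian inner product on $V$, and use it to identify the universal cover of $\hat A$ with $V$.

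A \emph{Hilbert bundle} is a locally trivial holomorphic bundle whose fibre is a separable Hilbert space. We identify it with its sheaf of holomorphic sections, and pull-backs are taken as bundles. A Hermitian Hilbert bundle on $A$ or $\hat A$ has \emph{slope} $t\in\mathbb R$ if it has local holomorphic trivializations in which the metric is $e^{-\pi t|z|^2}\|\cdot\|^2$.

For example, consider the holomorphic functions $f$ on preimages in $V$ of open subsets of $A$, such that $|f|^2e^{-\pi t|z|^2}$ is integrable over the preimage of each compact subset. They form a Hilbert bundle of slope $t$, with local trivializations
$$f\mapsto\big(f(z+\lambda)\,e^{-\pi t\langle z,\lambda\rangle-\pi t|\lambda|^2/2}\big)_{\lambda\in\Lambda}\in\ell^2(\Lambda).$$
For this bundle, Theorem \ref{tori} characterizes generic vanishing by the vanishing of higher $L^2$ cohomology on $V$ with a Gaussian weight.

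If $A$ is projective, then $E_n$ has slope $1/n$ for the inner product defined by $M$, and one recovers Theorem \ref{hacon} over $\CC$. Otherwise infinite rank is unavoidable, since a nonzero bundle of finite rank and positive slope has positive determinant. Twisting by small curvature on a universal cover is an idea from \cite{Gr}. Positive bundles of infinite rank were proposed as substitutes for ample line bundles in \cite{De}.

We use the following facts about a Hilbert bundle $\WW$ on a complex manifold $Y$:
\begin{enumerate}
\item[(i)] $\WW$ is flat over $\OO_Y$, and it is resolved by the Dolbeault complex of forms $u$ such that $u$ and $\bar\partial u$ are locally $L^2$;
\item[(ii)] $Rf_*K\ot\WW\cong Rf_*(K\ot f^*\WW)$ for $f:X\to Y$ proper and $K\in D^b_c(X)$.
\end{enumerate}
Both are local on $Y$, so they follow from \cite[2.6, 2.7, 3.3, 3.4]{CD} applied to a trivial covering. The next lemma takes the place of Serre's theorems.

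\begin{lem}\label{serre}
Let $\NN\neq 0$ be a coherent sheaf on $\hat A$. There is an $s_0$ such that, for every nonzero Hilbert bundle $\WW$ of slope $-s<-s_0$, one has $\Ext^j(\NN,\WW)\neq 0$ exactly for $j=g$.
\end{lem}

\begin{proof}
\emph{Degrees $j>g$.} We claim that $H^j(\NN'\ot\WW)=0$ for $j>d$, whenever $\NN'$ is coherent with support of dimension at most $d$. We argue by induction on $d$. After filtering $\NN'$, we may assume that it is a sheaf on a reduced irreducible subspace $Z$ of dimension $d$. Choose a resolution $\nu:Z'\to Z$ such that $\NN''=\nu^*\NN'/\text{torsion}$ is locally free.

Let $K$ be the cone of $\NN'\to R\nu_*\NN''$. The support of $\HH^q(K)$ has dimension at most $d-1-\max\{q,0\}$. By induction, $H^j(K\ot\WW)=0$ for $j\geq d$. By (i) and (ii), $H^j(R\nu_*\NN''\ot\WW)=H^j(Z',\NN''\ot\nu^*\WW)=0$ for $j>d$. This proves the claim.

Now $\mathcal Ext^q(\NN,\WW)=\mathcal Ext^q(\NN,\OO)\ot\WW$, and the support of $\mathcal Ext^q(\NN,\OO)$ has dimension at most $g-q$. So $\Ext^j(\NN,\WW)=0$ for $j>g$.

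\emph{Degrees $j<g$.} Block \cite[\S\S 3--4]{Bl} constructs a flat antiholomorphic superconnection on a finite resolution of $\NN\ot C^\infty$ by smooth vector bundles (see also \cite{BSW}). Its dual consists of smooth bundles $U^0,\dots,U^r$ and an operator $\mathbb A=\nabla''+B$ of total degree one on $(0,\bullet)$-forms with values in $U^\bullet$. Here $\nabla''$ is a $(0,1)$-connection on each $U^i$, the operator $B$ has order zero, and $\mathbb A^2=0$. This complex represents $R\mathcal Hom(\NN,\OO)$. Locally, a smooth gauge transformation turns it into the Dolbeault complex of a complex of holomorphic vector bundles. By (i), $\Ext^j(\NN,\WW)$ is therefore the cohomology of $\mathbb A$ on $L^2$ forms with values in $U^\bullet\ot\WW$.

Fix metrics on the $U^i$, and let $u$ be a smooth form of total degree $j<g$. Every component of $u$ has form degree $q<g$. On such a component, the curvature of $\WW$ contributes a positive multiple of $s(g-q)$ to the Bochner--Kodaira formula. The curvature of the $U^i$ and the operator $B$ are bounded independently of $\WW$. Hence there are constants $c,c'>0$, independent of $\WW$, with
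$$\|\mathbb Au\|^2+\|\mathbb A^*u\|^2\geq(cs-c')\|u\|^2.$$
By Friedrichs' lemma, this extends to all $u$ in the domains of $\mathbb A$ and $\mathbb A^*$. When $cs>c'$, it implies that the $L^2$ complex is exact in degree $j$.

\emph{Degree $g$.} Choose a surjection $\NN\to\CC(y)$ onto a skyscraper sheaf, with kernel $\NN_1$. For large $s$, the previous step gives $\Ext^{g-1}(\NN_1,\WW)=0$. So $\Ext^g(\CC(y),\WW)\cong\WW\ot\CC(y)\neq 0$ injects into $\Ext^g(\NN,\WW)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
Let $\EE$ have slope $t>0$. We first show that $\hat\EE=Rp_{\hat A,*}(\LL\ot p_A^*\EE)$ is a Hilbert bundle of slope $-1/t$, placed in degree $0$.

Pull back to $A\times V$, with coordinates $(z,\xi)$. The bundle $\LL$ has a metric with local weight $2\pi\operatorname{Re}\langle z,\xi\rangle$. So $\LL\ot p_A^*\EE$ has local weight
$$\pi t|z|^2+2\pi\operatorname{Re}\langle z,\xi\rangle=\pi t|z+\xi/t|^2-\pi|\xi|^2/t.$$
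The same holds for the pull-back of $\EE$ under $(z,\xi)\mapsto z+\xi/t$, once its metric is multiplied by $e^{\pi|\xi|^2/t}$. The holomorphic isometries between these two bundles form a locally constant sheaf, because a holomorphic family of unitary operators is locally constant. The two bundles agree on $A\times\{0\}$, so they are isometric on $A\times V$.

After the automorphism $(z,\xi)\mapsto(z+\xi/t,\xi)$, we are thus taking the direct image of $p_A^*\EE$. The higher direct images vanish by the Kodaira--H\"ormander $L^2$ estimate on the product of $A$ with a ball, since $t>0$. The direct image is the trivial bundle with fibre $H^0(A,\EE)$, and its $L^2$ metric is $e^{\pi|\xi|^2/t}\|\cdot\|^2$. This proves the assertion about $\hat\EE$.

Let $G=\FM(\FF)$. Use (ii) for $p_A$, and then the projection formula for the perfect complex $D_{\hat A}G$:
\begin{align*}
R\Gamma(A,\FF\ot\EE)&\cong R\Gamma(A\times\hat A,\ p_{\hat A}^*D_{\hat A}G\ot\LL\ot p_A^*\EE)\\
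&\cong R\Gamma(\hat A,D_{\hat A}G\ot\hat\EE)\cong R\Hom(G,\hat\EE)[g].
\end{align*}
Applied to a skyscraper sheaf, this shows that $\hat\EE\neq 0$ if $\EE\neq 0$. For small $t$, Lemma \ref{serre} applies to $\hat\EE$ and to each of the finitely many nonzero sheaves $\HH^{-i}(G)$. The spectral sequence for $R\Hom(G,\hat\EE)$ then degenerates and gives
$$H^i(A,\FF\ot\EE)\cong\Ext^g(\HH^{-i}(G),\hat\EE).$$
By the same lemma, the right hand side vanishes if and only if $\HH^{-i}(G)=0$.
\end{proof}

\end{document}
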